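# Convergence of stratified noncommutative stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Mazel-Gee, and Rozenblyum proved that a presentable stable ∞-category stratified over a down-finite poset is the right-lax limit of its gluing diagram. We determine, over every poset, exactly which stratifications have this property. Over an artinian poset, we reduce the criterion to a single condition: direct sums of point-finite families are products. This reduction holds whenever the category is dualizable, and for all categories when each principal down-set is countable or of finite height. Counterexamples show that these hypotheses cannot be dropped. As applications, we decide convergence for genuine $G$-spectra, for adelic stratifications over noetherian spectra, and for sheaves on locally compact Hausdorff spaces.

## 0. Introduction

### 0.1. Overview

In this paper, we determine which stratified noncommutative stacks can be recovered from their gluing diagrams. Following Ayala, Mazel-Gee, and Rozenblyum [AMR], a *noncommutative stack* is a presentable stable ∞-category $\mathcal X$. A stratification of $\mathcal X$ over a poset $P$ provides strata $\mathcal X_p$, localizations $\Phi_p:\mathcal X\to\mathcal X_p$, and gluing functors among the strata. It is *convergent* if $\mathcal X$ is the right-lax limit of the resulting diagram.

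The reconstruction theorem [AMR, Theorem A] gives convergence when $P$ is *down-finite*, meaning that each set $P_{\le p}$ is finite. No weaker hypothesis on $P$ alone suffices [AMR, §1.3]. We replace this hypothesis by conditions on the stratification that are both necessary and sufficient. The guiding principle is the following.

**Slogan 0.1.1.** *A stratification converges when every direct sum that is finite on each stratum is also a product.*

The slogan holds in wide generality, but not always. Our main results, stated precisely in §1, are these.

- Theorem A is a **reconstruction theorem over an arbitrary poset**: a stratification is convergent if and only if it is *complete*.
- Theorem B proves **the slogan** over artinian posets, provided that each $P_{\le p}$ is countable or of finite height, or that $\mathcal X$ is dualizable.
- Theorem C gives a criterion in terms of **local finiteness**. For instance, a compactly generated category over an artinian poset is convergent if and only if each compact object detects only finitely many strata.
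- Theorem D gives **counterexamples**. The slogan fails over every non-artinian poset, and also for an $\omega_1$-compactly generated category over an artinian poset of cardinality $\aleph_1$.

It follows that the geometric stratification of genuine $G$-spectra is convergent if and only if the compact Lie group $G$ is finite. This settles a question left open in [AMR, §1.7], where a negative answer for positive-dimensional groups was anticipated. By contrast, naive $G$-spectra are always convergent.

### 0.2. Relations with existing literature

**0.2.1. Reconstruction.** The closest earlier result is [AMR, Theorem A], which builds on work of Glasman [Gl]. Shah [Sh] removes its presentability hypotheses and treats ∞-topoi over finite posets. Further finite versions appear in [ACB], [DHST], and [HA]. The cube argument in Lemma 2.2.2 is standard in this literature. Adelic models such as [BG] handle infinite posets by using different gluing data, whereas we keep the gluing diagram of [AMR]. We know of no earlier necessary and sufficient criterion for its convergence.

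**0.2.2. Left completeness.** Theorem A is modeled on the characterization of left complete t-structures by eventually constant towers; see Halpern-Leistner–Preygel [HLP]. Its distinction between microcosm and macrocosm parallels Hall's distinction between left faithful and left complete t-structures [Ha]. Neeman [Ne2] compared a sum with a product in order to disprove left completeness, and a similar product causes the nonconvergence of $\mathrm{Mod}_{\mathbb Z}$ in [AMR, §1.6]. The necessity of our condition adapts that idea. The main content of Theorem B is its sufficiency.

**0.2.3. Compact morphisms.** We use the theory of dualizable categories as developed by Efimov [Ef] and Ramzi [Ra]. Lemma 4.1.2 is in the spirit of Chase's lemma on maps from products to sums [Ch].

### 0.3. Outline

In §1 we state the theorems and deduce the applications. We prove Theorem A in §2, the first two parts of Theorem B in §3, Theorem C and the rest of Theorem B in §4, and Theorem D in §5.

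### 0.4. Notation and conventions

We write $\hom$ for mapping spectra. A poset is *artinian* if it has no infinite strictly decreasing sequence, and has *finite height* if the lengths of its chains are bounded. A down-closed subset is *finitely generated* if it is a finite union of sets $P_{\le p}$. A *net* is a functor $J^{\mathrm{op}}\to\mathcal X$, where $J$ is a small directed poset.

## 1. Detailed overview and fundamental examples

In this section, we recall the facts that we need from [AMR], state our results, and apply them.

**Local Notation.** Throughout, $\mathcal X$ is a presentable stable ∞-category stratified over a poset $P$.

### 1.1. Stratified noncommutative stacks

A full presentable stable subcategory of $\mathcal X$ is *closed* if its inclusion has a right adjoint $y$ that preserves colimits. A *stratification* is an order-preserving family $(\mathcal Z_p)_{p\in P}$ of closed subcategories that generate $\mathcal X$ under colimits and satisfy
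$$y_p(\mathcal Z_q)\subseteq\mathcal Z_{P_{\le p}\cap P_{\le q}}.$$
Here, for down-closed $D\subseteq P$, we write $\mathcal Z_D$ for the subcategory generated under colimits by the $\mathcal Z_p$ with $p\in D$.

The $p$th stratum is $\mathcal X_p=\mathcal Z_p/\mathcal Z_{<p}$. The functor $\Phi_p:\mathcal X\to\mathcal X_p$ is $y_p$ followed by the quotient functor. It has a fully faithful right adjoint $\rho^p$, and we put $L_p=\rho^p\Phi_p$. We use the following three facts, which hold for every poset.

**(R1)** [AMR, §§2.3, 3.4]. Each $\mathcal Z_D$ is closed, and $y_D(\mathcal Z_E)\subseteq\mathcal Z_{D\cap E}$. The family $(\mathcal Z_p)_{p\in D}$ stratifies $\mathcal Z_D$, with the same strata.

**(R2)** [AMR, §2.5]. Let $\mathrm{sd}(P)$ be the poset of finite nonempty chains in $P$. The right-lax limit $\mathrm{Glue}(\mathcal X)$ of the gluing diagram is the full subcategory of $\mathrm{Fun}(\mathrm{sd}(P),\mathcal X)$ on those $x$ such that

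- $x(\varphi)$ lies in the image of $\rho^{\max\varphi}$, and
- $\Phi_q$ inverts $x(\varphi)\to x(\varphi\cup\{q\})$ whenever $q>\max\varphi$.

In particular, $x(p_0<\dots<p_n)\simeq L_{p_n}\cdots L_{p_1}x(p_0)$. There is a *macrocosm adjunction*
$$g:\mathcal X\rightleftarrows\mathrm{Glue}(\mathcal X):\lim\nolimits_{\mathrm{sd}(P)},\qquad g(F)(p_0<\dots<p_n)=L_{p_n}\cdots L_{p_0}F,$$
whose unit $F\to\mathrm{glue}(F)$ is induced by the units of the $L_p$. An object $F$ is *convergent* if this unit is an equivalence. The stratification is *convergent* if $g$ is an equivalence.

**(R3)** [AMR, §6.2]. The gluing diagram functor
$$\mathscr G:\mathbf{Strat}_P\to\mathrm{LMod}^{\mathrm{r.lax},L}_{\mathrm{l.lax}.P}(\mathrm{Pr}_{\mathrm{St}})$$
has a fully faithful right adjoint, whose image consists of the convergent stratifications.

### 1.2. Complete stratifications

**Definition 1.2.1.** The *support* of $F\in\mathcal X$ is $\operatorname{supp}F=\{p:\Phi_pF\not\simeq0\}$.

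1. A net $(F_j)$ is *Cauchy* if for each $p$ there is a $j$ such that $\Phi_pF_k\to\Phi_pF_j$ is an equivalence for all $k\ge j$. It is *null* if for each $p$ we have $\Phi_pF_k\simeq0$ for all sufficiently large $k$.
2. The stratification is *separated* if the $\Phi_p$ are jointly conservative.
3. It is *complete* if it is separated and each $\Phi_p$ preserves limits of Cauchy nets.

**Theorem A.** *Let $P$ be any poset.*

1. **metacosm:** *The functor $\mathscr G$ restricts to an equivalence from the full subcategory of complete stratifications to $\mathrm{LMod}^{\mathrm{r.lax},L}_{\mathrm{l.lax}.P}(\mathrm{Pr}_{\mathrm{St}})$.*
2. **macrocosm:** *The following are equivalent:*
   - (a) *$\mathcal X$ is convergent;*
   - (b) *$\mathcal X$ is complete;*
   - (c) *$\mathcal X$ is separated, and each $\mathcal Z_D\subseteq\mathcal X$ is closed under limits of Cauchy nets.*
3. **microcosm:** *Every object of $\mathcal X$ is convergent if and only if every null net has limit zero.*
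4. *If $P$ is artinian and every object of $\mathcal X$ is convergent, then $\mathcal X$ is convergent.*

**Remark 1.2.2.** If $P$ is down-finite, then every stratification is complete. Indeed, it is separated by Observation 2.1.1(4). Moreover, $y_p$ preserves limits, and it carries a Cauchy net to an eventually constant net because $P_{\le p}$ is finite. So Theorem A contains the down-finite case of [AMR, Theorem A].

### 1.3. Sums and products

**Definition 1.3.1.** A family $(F_i)_{i\in I}$ in $\mathcal X$ is *point-finite* if each $p\in P$ lies in $\operatorname{supp}F_i$ for only finitely many $i$. The stratification is *additive* if the canonical morphism
$$\bigoplus_{i\in I}F_i\longrightarrow\prod_{i\in I}F_i$$
is an equivalence for every point-finite family.

**Theorem B.**

1. *If every object of $\mathcal X$ is convergent, then $\mathcal X$ is separated and additive.*
2. *The converse holds if each $P_{\le p}$ is countable or of finite height.*
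3. *Let $P$ be artinian. Assume either that each $P_{\le p}$ is countable or of finite height, or that $\mathcal X$ is dualizable. Then $\mathcal X$ is convergent if and only if it is additive.*

For example, the adelic stratification of $\mathrm{Mod}_{\mathbb Z}$ fails to converge because $\bigoplus_p\mathbb Z/p\to\prod_p\mathbb Z/p$ is not an equivalence. By part (3), this is the only kind of obstruction for a dualizable category over an artinian poset.

### 1.4. Locally finite stratifications

A morphism $f:K\to K'$ is *compact* if, for every morphism $h:K'\to\operatorname{colim}F_j$ to a filtered colimit, $hf$ factors through some $F_j$. When $\mathcal X$ is dualizable, we use the following two facts [Ef, Ra].

**(D1)** Every compact morphism is a composite of two compact morphisms.

**(D2)** The colimits of sequences $K_0\to K_1\to\cdots$ of compact morphisms generate $\mathcal X$ under colimits.

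Compactly generated categories are dualizable. In that case, the compact morphisms are those that factor through a compact object.

**Definition 1.4.1.** A morphism $f:K\to K'$ *misses* a subset $A\subseteq P$ if $hf\simeq0$ for every $h:K'\to F$ with $\operatorname{supp}F\subseteq A$. An object misses $A$ if its identity does. The stratification is *locally finite* if every compact morphism misses some cofinite subset of $P$.

Thus a compactly generated $\mathcal X$ is locally finite exactly when each compact $K$ admits a finite $S\subseteq P$ such that $\hom(K,F)\simeq0$ whenever $\operatorname{supp}F\cap S=\varnothing$.

**Theorem C.** *Let $\mathcal X$ be dualizable.*

1. *If $\mathcal X$ is locally finite, then every object is convergent.*
2. *If $P$ is artinian, then convergence, additivity, and local finiteness are equivalent.*
3. *If $\mathcal X$ is compactly generated and $P$ is arbitrary, then every object is convergent if and only if $\mathcal X$ is locally finite.*

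### 1.5. Sharpness

**Theorem D.**

1. *Over every non-artinian poset there is a compactly generated stratified category that is not convergent, although all of its objects are convergent.*
2. *There is an additive, nonconvergent, $\omega_1$-compactly generated stratified category over an artinian poset $P$ of cardinality $\aleph_1$. Moreover, $P$ has a greatest element $\infty$, and $P_{\le p}$ has finite height for every $p\ne\infty$.*

Part (1) shows that Theorem A(4) characterizes artinian posets. In particular, a footnote to Theorem A in the arXiv version of [AMR], which asserts that implication for all posets, requires the artinian hypothesis.

Dualizable categories are $\omega_1$-compactly generated [Ra]. So part (2) shows that Theorem B(3) fails immediately beyond each of its three hypotheses: countability, finite height, and dualizability.

**Remark 1.5.1.** We do not classify the artinian posets over which additivity always implies convergence. We also do not know whether Theorem C(3) extends to all dualizable categories.

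### 1.6. Genuine $G$-spectra and adelic stratifications

**Corollary 1.6.1.** *Suppose either that $\mathcal X$ has a compact generator, or that $\mathcal X$ is rigidly-compactly generated and its stratification is symmetric monoidal. Then the following are equivalent:*

1. *$\mathcal X$ is convergent;*
2. *every object is convergent;*
3. *finitely many of the $\Phi_p$ are jointly conservative.*

*In this case, only finitely many strata are nonzero.*

*Proof.* Clearly (1) implies (2). Assume (2). By Theorem C(3), the generator (respectively, the unit) misses $P\setminus S$ for some finite $S$. Let $F$ be supported in $P\setminus S$. In the first case we get $F\simeq0$ at once. In the second case the $\Phi_p$ are symmetric monoidal [AMR, §4.3], so
$$\hom(K,F)\simeq\hom(\mathbb 1,K^\vee\otimes F)\simeq0$$
for every compact $K$, and again $F\simeq0$. This proves (3).

Under (3), every Cauchy net is eventually constant, so (1) follows from Theorem A. Finally, if $p\notin S$ and $F\in\mathcal Z_p$, then the cofiber of $y_{<p}F\to F$ is supported in $\{p\}$ by Observation 2.1.1(1), and so vanishes. Hence $\mathcal X_p=0$. ∎

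**Corollary 1.6.2.** *Let $G$ be a compact Lie group. The geometric stratification of $\mathrm{Sp}^{\mathrm gG}$ is convergent if and only if $G$ is finite. If $\dim G>0$, then some genuine $G$-spectrum is not convergent.*

*Proof.* The category is rigidly-compactly generated [LMS]. Its stratification is symmetric monoidal, with a nonzero stratum $\mathrm{Sp}^{\mathrm hW(H)}$ for each conjugacy class of closed subgroups $H$ [AMR, Theorem E]. If $G$ is finite, so is the poset. Otherwise $G$ contains a circle, and hence cyclic subgroups of every order. Now apply Corollary 1.6.1. ∎

**Corollary 1.6.3.** *Let $\mathcal R$ be rigidly-compactly generated, with noetherian Balmer spectrum. Its adelic stratification [AMR, Theorem D] is convergent if and only if the spectrum is finite.*

*Proof.* By Corollary 1.6.1, it suffices to show that every stratum is nonzero. Here $\mathcal Z_{\mathfrak p}$ is generated by the compact objects whose Balmer support lies in $\overline{\{\mathfrak p\}}$. Some compact $K$ has Balmer support exactly $\overline{\{\mathfrak p\}}$, since closed subsets with quasicompact complement are supports [Ba].

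The subcategory $\mathcal Z_{<\mathfrak p}$ is generated by compact objects that belong to the prime ideal $\mathfrak p$. Every compact object in it lies in the thick closure of those generators [Ne1], and hence in $\mathfrak p$. Since $K\notin\mathfrak p$, we have $\mathcal Z_{<\mathfrak p}\ne\mathcal Z_{\mathfrak p}$. ∎

### 1.7. Functors to a poset and sheaves

**Example 1.7.1.** Let $\mathcal T\to P$ be a functor from a small ∞-category, and let $\mathcal V$ be presentable and stable. Then $\mathrm{Fun}(\mathcal T,\mathcal V)$ is stratified over $P^{\mathrm{op}}$, with $\Phi_p$ given by restriction to the fiber $\mathcal T_p$ [AMR, §1.9]. These functors preserve limits and are jointly conservative. By Theorem A, the stratification is convergent for every $P$. This applies to naive $G$-spectra for every compact Lie group $G$.

A stratified topological space $T\to P$ likewise stratifies the category $\mathrm{Shv}(T)$ of sheaves of spectra over $P^{\mathrm{op}}$, with $\Phi_p$ given by restriction to $T_p$ [AMR, §1.8].

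**Corollary 1.7.2.** *If every point of $T$ has a neighborhood that meets only finitely many strata, then $\mathrm{Shv}(T)$ is convergent. The converse holds when $T$ is locally compact Hausdorff.*

*Proof.* Let $U$ be an open set that meets finitely many strata. A finite induction using open-closed recollements shows that a sheaf vanishing on those strata vanishes on $U$. So a Cauchy net is eventually constant on $U$. Restriction to $U$ preserves limits, and equivalences of sheaves can be checked locally. Hence $\mathrm{Shv}(T)$ is complete.

For the converse, suppose that the condition fails. Then some compact subset contains points $t_0,t_1,\dots$ in distinct strata. Let $t$ be an accumulation point of this sequence, and let $F_n$ be the skyscraper sheaf at $t_n$ with value $H\mathbb Z$. This family is point-finite. The germ at $t$ of the section $(1,1,\dots)$ of $\prod F_n$ does not come from the stalk of $\bigoplus F_n$. So Theorem B(1) applies. ∎

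## 2. The reconstruction theorem over an arbitrary poset

In this section, we prove Theorem A. After collecting facts about supports (§2.1), we approximate gluing diagrams by their restrictions to finite subposets (§2.2), and then pass to the limit (§2.3).

### 2.1. Supports

For down-closed $D$, write $C_D:\mathcal X\to\mathcal X$ for $y_D$ followed by the inclusion. This functor preserves colimits.

**Observation 2.1.1.**

1. The outer terms of the cofiber sequence $C_DF\to F\to F/C_DF$ have supports $\operatorname{supp}F\cap D$ and $\operatorname{supp}F\setminus D$. Indeed, $y_p$ inverts the first morphism if $p\in D$, while $y_p(\mathcal Z_D)\subseteq\mathcal Z_{<p}$ if $p\notin D$, by (R1). In particular, if $\mathcal X$ is separated and $\operatorname{supp}F\subseteq D$, then $F\in\mathcal Z_D$.
2. If $p\notin D$, then $\Phi_p$ kills $\mathcal Z_D$, so $y_D\rho^p\simeq0$ by adjunction. In particular, $\Phi_q\rho^p\simeq0$ unless $p\le q$.
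3. If $D$ is a directed union of down-closed subsets $D_j$, then $C_DF\simeq\operatorname{colim}C_{D_j}F$. Indeed, the colimit lies in $\mathcal Z_D$, and its morphism to $F$ is inverted by $y_p$ for each $p\in D$.
4. If $P$ is artinian, then $\mathcal X$ is separated. Indeed, suppose that $F$ has empty support. Then $y_pF\simeq y_{<p}F$ for all $p$. Well-founded induction gives $y_pF\simeq0$ for all $p$, so $F\simeq0$.

### 2.2. Finite approximations

**Observation 2.2.1.** Suppose that a diagram indexed by a poset vanishes outside a down-closed subposet. Then it is right Kan extended from that subposet, so the two limits agree.

For $x\in\mathrm{Glue}(\mathcal X)$ and finite $S\subseteq P$, put $x_S=\lim_{\mathrm{sd}(S)}x$. These objects form a net. Since $\mathrm{sd}(P)$ is the filtered union of the $\mathrm{sd}(S)$, we have
$$\lim\nolimits_{\mathrm{sd}(P)}x\simeq\lim\nolimits_Sx_S.$$

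**Lemma 2.2.2.** *For $p\in S$, the functor $\Phi_p$ inverts the projection $x_S\to x(p)$. In particular, the net $(x_S)$ is Cauchy.*

*Proof.* The exact functor $\Phi_p$ commutes with the finite limit defining $x_S$. By Observation 2.1.1(2), the diagram $\Phi_px$ vanishes outside the down-closed subposet $\mathrm{sd}(S\cap P_{\le p})$. So we may take the limit over that subposet.

There, $\Phi_px$ inverts every inclusion $\varphi\subseteq\varphi\cup\{p\}$, by (R2). It is therefore right Kan extended from the chains containing $p$. Among those chains, $\{p\}$ is initial. ∎

**Notation 2.2.3.** For $F\in\mathcal X$, put $F^S=\operatorname{fib}(F\to g(F)_S)$. By Lemma 2.2.2, $\Phi_pF^S\simeq0$ for $p\in S$. Thus $(F^S)$ is a null net, and
$$\operatorname{fib}\big(F\to\mathrm{glue}(F)\big)\simeq\lim\nolimits_SF^S.\tag{2.2.1}$$

**Lemma 2.2.4.** *If $(F_j)$ is Cauchy, then the limit of $(g(F_j))$ in $\mathrm{Glue}(\mathcal X)$ is computed pointwise. If $(F_j)$ is null, then this limit is zero.*

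*Proof.* The value $g(F_j)(\varphi)$ depends functorially on $\Phi_{\min\varphi}F_j$. So it is eventually constant, and it is eventually zero in the null case. Each condition in (R2) involves at most two chains. Hence the pointwise limit lies in the full subcategory $\mathrm{Glue}(\mathcal X)$. ∎

### 2.3. The proof of Theorem A

We begin with part (2).

*(a) implies (b).* An object of $\mathrm{Glue}(\mathcal X)$ vanishes if it vanishes on singletons, so $\mathcal X$ is separated. The equivalence $g$ preserves limits. By Lemma 2.2.4, the functor $F\mapsto g(F)(p)$, which is $\Phi_p$ viewed through the fully faithful functor $\rho^p$, preserves limits of Cauchy nets.

*(b) implies (a).* Let $x\in\mathrm{Glue}(\mathcal X)$. By completeness and Lemma 2.2.2, the functor $\Phi_p$ inverts $\lim_Sx_S\to x(p)$. This says that the counit $g(\lim x)\to x$ is an equivalence at every singleton, and hence everywhere. So the right adjoint of $g$ is fully faithful. Since $\mathcal X$ is separated, $g$ is conservative, and is therefore an equivalence.

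*(b) implies (c).* The limit of a Cauchy net in $\mathcal Z_D$ is supported in $D$, so Observation 2.1.1(1) applies.

*(c) implies (b).* Let $(F_j)$ be Cauchy, and fix $p$. Choose $j_0$ beyond which $\Phi_pF_j$ is constant, and put $N_j=\operatorname{fib}(F_j\to F_{j_0})$ for $j\ge j_0$. Then $(C_{\le p}N_j)$ is a Cauchy net in $\mathcal Z_{<p}$, so its limit $N'$ in $\mathcal X$ lies in $\mathcal Z_{<p}$. Since $y_p$ preserves limits,
$$y_p(\lim N_j)\simeq y_pN'\in\mathcal Z_{<p}.$$
Hence $\Phi_p(\lim N_j)\simeq0$, as required.

Part (1) follows from part (2) and (R3).

For part (3), if null nets have limit zero, then every object is convergent by (2.2.1). Conversely, if every object is convergent, then $g$ is fully faithful. For a null net $(F_j)$ and any $E\in\mathcal X$, Lemma 2.2.4 gives
$$\hom(E,\lim F_j)\simeq\lim\hom(g(E),g(F_j))\simeq0.$$

For part (4), the functor $g$ is fully faithful, so it suffices to show that its exact right adjoint kills no nonzero object $x$. Choose $p$ minimal with $x(p)\not\simeq0$, and let $\varphi\ne\{p\}$ be a chain.

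- If $\max\varphi\not\le p$, then $y_px(\varphi)\simeq0$ by Observation 2.1.1(2).
- Otherwise $\min\varphi<p$, so $x(\varphi)\simeq0$ by minimality.

By Observation 2.2.1, $y_p(\lim x)\simeq y_px(p)$. This is nonzero because $\Phi_px(p)\not\simeq0$. ∎

## 3. Additive stratifications

In this section, we prove parts (1) and (2) of Theorem B. We show that additivity is necessary (§3.1), treat countable posets and posets of finite height (§3.2), and then globalize (§3.3).

### 3.1. Necessity

*Proof of Theorem B(1).* By Theorem A(3), null nets have limit zero. Applying this to constant nets shows that $\mathcal X$ is separated.

Let $(F_i)_{i\in I}$ be point-finite. For finite $J\subseteq I$, the fiber of $\bigoplus_IF_i\to\prod_JF_i$ is $\bigoplus_{I\setminus J}F_i$. These fibers form a null net, whose limit is the fiber of $\bigoplus_IF_i\to\prod_IF_i$. ∎

### 3.2. Countable posets and posets of finite height

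**Local Notation.** In this subsection, $\mathcal X$ is separated and additive.

**Proposition 3.2.1.** *If $P$ is countable, then every object is convergent.*

*Proof.* Write $P$ as an increasing union of finite sets $S_n$. For $F\in\mathcal X$, the family $(F^{S_n})_n$ is point-finite. So its product is its sum, and each $\Phi_p$ preserves this product. The limit of the tower $(F^{S_n})$ is the fiber of $1-\mathrm{shift}$ on that product. Therefore
$$\Phi_p(\lim\nolimits_nF^{S_n})\simeq\lim\nolimits_n\Phi_pF^{S_n}\simeq0.$$
By separatedness the limit vanishes, and (2.2.1) finishes the proof. ∎

**Lemma 3.2.2.** *The convergent objects form a stable subcategory that contains the image of each $\rho^p$ and is closed under point-finite sums.*

*Proof.* Stability holds because $\mathrm{glue}$ is exact.

Suppose that $F$ is in the image of $\rho^p$ and that $p\in S$. Then $F^S$ is a finite limit of objects in the images of the $\rho^q$ with $q\in S$. As $\Phi_qF^S\simeq0$ for these $q$, adjunction gives $\hom(F^S,F^S)\simeq0$. So $F$ is convergent by (2.2.1).

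Finally, let $(F_i)$ be a point-finite family of convergent objects. At a chain $\varphi$, only finitely many $\Phi_{\min\varphi}F_i$ are nonzero. Hence $g(\bigoplus F_i)(\varphi)\to\prod g(F_i)(\varphi)$ is an equivalence. Taking limits over $\varphi$ gives
$$\mathrm{glue}\Big(\bigoplus F_i\Big)\simeq\prod\mathrm{glue}(F_i)\simeq\prod F_i.$$
Under this identification, the unit is the canonical morphism from the sum to the product. It is an equivalence by additivity. ∎

**Proposition 3.2.3.** *If $P$ has finite height, then every object is convergent.*

*Proof.* Let $h(p)$ be the greatest length of a chain with maximum $p$. We show by downward induction on $m$ that every $F$ supported in $\{h\ge m\}$ is convergent. For large $m$, such an $F$ is zero.

For the inductive step, put $F_p=C_{\le p}F$ for each $p$ with $h(p)=m$. This object is supported in $\{p\}$. By Observation 2.1.1(2), the fiber of $F_p\to L_pF_p$ is supported in $\{q:q>p\}$, so it is convergent by induction. By Lemma 3.2.2, $F_p$ is convergent, and then so is $\bigoplus_{h(p)=m}F_p$. The cofiber of $\bigoplus F_p\to F$ is supported in $\{h>m\}$. Hence $F$ is convergent. ∎

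### 3.3. Globalization

*Proof of Theorem B(2).* The restricted stratification of $\mathcal Z_p$ is separated. It is also additive, since sums in $\mathcal Z_p$ are computed in $\mathcal X$, while products are obtained by applying $y_p$ to products in $\mathcal X$. By Propositions 3.2.1 and 3.2.3 and Theorem A(3), null nets in $\mathcal Z_p$ have limit zero in $\mathcal Z_p$.

Now let $(F_j)$ be a null net in $\mathcal X$. Then $y_p(\lim F_j)\simeq\lim y_pF_j\simeq0$ for every $p$. The $\mathcal Z_p$ generate $\mathcal X$, so $\lim F_j\simeq0$. Theorem A(3) concludes the proof. ∎

## 4. Locally finite stratifications

In this section, we prove Theorem C and deduce Theorem B(3). We first show that local finiteness implies convergence of objects (§4.1). We then prove converses over artinian posets (§4.2) and over arbitrary posets (§4.3).

**Local Notation.** Throughout this section, $\mathcal X$ is dualizable.

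### 4.1. Compact morphisms

**Lemma 4.1.1.** *Let $A\subseteq P$ be any subset, and let $D$ be down-closed. If $f_1:K\to K''$ misses $A\cap D$ and $f_2:K''\to K'$ misses $A\setminus D$, then $f_2f_1$ misses $A$.*

*Proof.* Let $h:K'\to F$ with $\operatorname{supp}F\subseteq A$. By Observation 2.1.1(1), $hf_2$ becomes null in $F/C_DF$, so it lifts to $C_DF$. The composite of this lift with $f_1$ is null. ∎

**Lemma 4.1.2.** *Suppose that $\mathcal X$ is additive, and let $A_0,A_1,\dots\subseteq P$ be pairwise disjoint. Then each compact morphism $f:K\to K'$ misses all but finitely many $A_n$.*

*Proof.* Given $h_n:K'\to F_n$ with $\operatorname{supp}F_n\subseteq A_n$, we obtain a morphism $K'\to\prod F_n\simeq\bigoplus F_n$. Its composite with $f$ factors through a finite subsum. So $h_nf\simeq0$ for all large $n$. ∎

**Lemma 4.1.3.** *Let $(M_j)$ be a net of spectra. Suppose that for each $j$ there is a $k\ge j$ such that $\pi_*M_k\to\pi_*M_j$ is zero. Then $\lim M_j\simeq0$.*

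*Proof.* For each $t$, the Eilenberg–Mac Lane spectra of the groups $\pi_tM_j$ form the zero pro-spectrum, so their limit vanishes. By induction, $\lim_j\tau_{[a,b]}M_j\simeq0$ for all $a\le b$. Hence
$$\lim\nolimits_j\tau_{\le b}M_j\simeq\lim\nolimits_j\tau_{<a}M_j.$$
The right side has homotopy only in degrees less than $a$. Since $a$ is arbitrary, the left side is zero. Now take the limit over $b$. ∎

*Proof of Theorem C(1).* Let $(F_j)$ be a null net, and let $K=\operatorname{colim}K_n$ be as in (D2). Then
$$\hom(K,\lim F_j)\simeq\lim\nolimits_{(n,j)}\hom(K_n,F_j).$$
Given $(n,j)$, choose a finite $S$ such that $K_n\to K_{n+1}$ misses $P\setminus S$. Then choose $k\ge j$ with $\operatorname{supp}F_k\cap S=\varnothing$. The transition morphism $\hom(K_{n+1},F_k)\to\hom(K_n,F_j)$ is zero on homotopy groups.

By Lemma 4.1.3 and (D2), we get $\lim F_j\simeq0$. Now apply Theorem A(3). ∎

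### 4.2. Artinian posets

**Local Notation.** In this subsection, $P$ is artinian and $\mathcal X$ is additive. Recall that $\mathcal X$ is then separated.

**Lemma 4.2.1.** *Let $f$ be compact, and let $D$ be down-closed. Then $f$ misses $D\setminus E$ for some finitely generated down-closed $E\subseteq D$.*

*Proof.* Suppose not. By (D1), write $f=f_2f_1$ with both factors compact. Given a finitely generated $E\subseteq D$, choose $h$ with $hf\not\simeq0$ whose target $F$ is supported in $D\setminus E$.

By Observation 2.1.1, $F$ is the filtered colimit of the objects $C_{E'}F$, where $E'$ is finitely generated and $E\subseteq E'\subseteq D$. So $hf_2$ factors through some $C_{E'}F$. This object is supported in $E'\setminus E$, and the factorization remains nonzero after composition with $f_1$. Thus $f_1$ does not miss $E'\setminus E$.

Iterating from $E=\varnothing$, we obtain infinitely many disjoint subsets that $f_1$ does not miss. This contradicts Lemma 4.1.2. ∎

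**Proposition 4.2.2.** *The stratification is locally finite.*

*Proof.* Call $A\subseteq P$ *small* if each compact morphism misses $A\setminus S$ for some finite $S$, which may depend on the morphism. The empty set is small, as are subsets of small sets. By (D1) and Lemma 4.1.1, a finite union of small down-closed subsets is small.

We claim that a down-closed subset $D$ is small if $P_{\le p}$ is small for all $p\in D$. Factor a compact morphism as $f_2f_1$, with both factors compact. By Lemma 4.2.1, $f_2$ misses $D\setminus E$ for some finitely generated $E\subseteq D$. This $E$ is small, so $f_1$ misses $E\setminus S$ for some finite $S$. By Lemma 4.1.1, $f_2f_1$ misses $D\setminus S$. This proves the claim.

If $P_{<p}$ is small, then so is $P_{\le p}$, since we may add $p$ to $S$. By the claim and well-founded induction, every $P_{\le p}$ is small. Applying the claim once more shows that $P$ is small. ∎

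*Proof of Theorems C(2) and B(3).* Over an artinian poset, convergence implies additivity by Theorem B(1). When $\mathcal X$ is dualizable, additivity implies local finiteness by Proposition 4.2.2, and local finiteness implies convergence by Theorems C(1) and A(4).

The remaining case of Theorem B(3), which does not assume dualizability, follows from Observation 2.1.1(4) and Theorems B(2) and A(4). ∎

### 4.3. Arbitrary posets

**Local Notation.** In this subsection, every object of $\mathcal X$ is convergent, and $K$ is a compact object. So $\mathcal X$ is separated and additive, and null nets have limit zero. We apply Lemma 4.1.1 with $f_1=f_2=\mathrm{id}_K$.

**Lemma 4.3.1.** *Suppose that $K$ does not miss $A$, but that it misses $A\cap D$ or $A\setminus D$ for every down-closed $D$. Then $K$ misses $A\setminus\{p\}$ for some $p$.*

*Proof.* Consider the down-closed subsets $D$ such that $K$ misses $A\cap D$. They are closed under finite unions by Lemma 4.1.1. They are closed under directed unions by Observation 2.1.1 and the compactness of $K$. So there is a greatest one, $D_0$. By Lemma 4.1.1, $K$ does not miss $B=A\setminus D_0$.

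For $p\in B$ we have $P_{\le p}\not\subseteq D_0$, so $K$ misses $A\setminus P_{\le p}$. For finite $T\subseteq B$, put $E_T=\bigcap_{p\in T}P_{\le p}$. By Lemma 4.1.1, $K$ misses $A\setminus E_T$.

Suppose that $B$ has no least element, and let $F$ be supported in $B$. Then $T\mapsto C_{E_T}F$ is a null net. Moreover, $\hom(K,C_{E_T}F)\to\hom(K,F)$ is an equivalence for every $T$. Therefore
$$\hom(K,F)\simeq\hom(K,\lim\nolimits_TC_{E_T}F)\simeq0.$$
This says that $K$ misses $B$, a contradiction.

So $B$ has a least element $p$. Then $K$ misses both $B\setminus\{p\}=B\setminus P_{\le p}$ and $A\cap D_0$. By Lemma 4.1.1, it misses $A\setminus\{p\}$. ∎

*Proof of Theorem C(3).* In view of part (1), it suffices to show that $K$ misses a cofinite subset of $P$. Call $A$ *large* if $K$ misses no cofinite subset of $A$.

By Lemma 4.3.1, a large set $A$ splits into two parts $A\cap D$ and $A\setminus D$, neither of which $K$ misses. By Lemma 4.1.1, at least one part is large. Keep a large part and set the other aside. If $P$ were large, iterating this would produce infinitely many disjoint subsets that $K$ does not miss. That contradicts Lemma 4.1.2. ∎

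## 5. Two counterexamples

In this section, we prove Theorem D, treating its two parts in turn.

### 5.1. Non-artinian posets

Let $\mathcal X=\mathrm{Fun}(\mathbb N,\mathrm{Sp})$, which is compactly generated. Put $\mathcal Z_0=\mathcal X$, and for $n\ge1$ put
$$\mathcal Z_n=\{F:\ F(i)\simeq0\text{ for }i<n-1,\ \text{ and }\operatorname{colim}F\simeq0\}.$$
This is the kernel of the localization
$$F\longmapsto\big(F(0)\to\dots\to F(n-2)\to\operatorname{colim}F=\operatorname{colim}F=\cdots\big)$$
onto the functors that are constant from $n-1$ onwards. Those functors are closed under colimits, so $\mathcal Z_n$ is closed. The $\mathcal Z_n$ form a decreasing chain, and hence a stratification over $\mathbb N^{\mathrm{op}}$. We have $F\in\mathcal Z_n$ exactly when $\Phi_iF\simeq0$ for all $i<n$.

A null net eventually lies in each $\mathcal Z_n$. So it is eventually zero at each $i\in\mathbb N$, and its limit vanishes. By Theorem A(3), every object is convergent.

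Let $M_j$ be the functor that is zero below $j$ and constant at the sphere spectrum $\mathbb S$ from $j$ onwards. The cofiber of $M_{j+1}\to M_j$ lies in $\mathcal Z_{j+1}$, so $(M_j)$ is Cauchy. Its limit is zero, whereas $\Phi_0M_j$ is constant and nonzero. So $\mathcal X$ is not complete, and hence not convergent.

Finally, let $P$ contain a sequence $p_0>p_1>\cdots$. Push this stratification forward along $n\mapsto p_n$ [AMR, Theorem B], assigning to $q\in P$ the subcategory generated by the $\mathcal Z_n$ with $p_n\le q$. The localization at $p_n$ is $\Phi_n$, and all other strata are zero. So the Cauchy nets and null nets are unchanged. This proves Theorem D(1). ∎

### 5.2. An uncountable artinian poset

Let $Q=\omega_1\times\mathbb N$, ordered by
$$(\beta,m)<(\alpha,n)\iff m<n\ \text{ and }\ \beta\ge\alpha.$$
Let $P=Q\cup\{\infty\}$, with $\infty$ greatest. This poset has the properties listed in Theorem D(2).

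Let $\mathcal Y=\mathrm{Fun}(Q^{\mathrm{op}},\mathrm{Sp})$, stratified over $Q$ as in Example 1.7.1, so that $\Phi_q$ is evaluation at $q$. The subset $D_\alpha=\{(\beta,n):\beta\ge\alpha\}$ is down-closed, and the chain $\{(\alpha,n)\}_{n}$ is cofinal in it. Define
$$\Lambda_\alpha F=\lim\nolimits_{D_\alpha^{\mathrm{op}}}F\simeq\lim\nolimits_nF(\alpha,n),\qquad\Lambda F=\operatorname{colim}_{\alpha<\omega_1}\Lambda_\alpha F,$$
where the transition morphisms are restrictions. The functor $\Lambda$ is exact. It preserves $\omega_1$-filtered colimits, because these commute with countable limits of spectra.

**Lemma 5.2.1.** *If $\Lambda F\not\simeq0$, then there are $n$ and $\alpha$ such that $F(\gamma,n)\not\simeq0$ for all $\gamma\ge\alpha$.*

*Proof.* Suppose instead that $\{\gamma:F(\gamma,n)\simeq0\}$ is unbounded for every $n$. Given $\alpha$, choose $\beta<\omega_1$ such that each of these countably many sets meets $[\alpha,\beta]$.

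The morphism $\Lambda_\alpha F\to\Lambda_\beta F$ is the limit of the morphisms $F(\alpha,n+2)\to F(\beta,n)$. Each of these is null, since it factors through some $F(\gamma,n+1)\simeq0$. So we get zero on both outer terms of the Milnor sequences. A composite of two such transition morphisms is therefore zero on homotopy groups. Hence $\Lambda F\simeq0$. ∎

**Lemma 5.2.2.** *For every point-finite family $(F_i)$ in $\mathcal Y$, the morphism $\Lambda(\prod F_i)\to\prod\Lambda F_i$ is an equivalence.*

*Proof.* We first note two countability statements.

1. For each $\alpha$, only countably many $\Lambda_\alpha F_i$ are nonzero. This holds because only countably many $F_i$ are nonzero somewhere on the chain $\{(\alpha,n)\}_n$.
2. Only countably many $\Lambda F_i$ are nonzero. Otherwise, Lemma 5.2.1 would give the same $n$ for a countably infinite set of indices $i$. Choosing $\gamma$ above the corresponding ordinals, infinitely many $F_i(\gamma,n)$ would be nonzero, contradicting point-finiteness.

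On homotopy groups, the morphism in question is
$$\operatorname{colim}_\alpha\prod_i\pi_*\Lambda_\alpha F_i\longrightarrow\prod_i\operatorname{colim}_\alpha\pi_*\Lambda_\alpha F_i.$$
It is surjective by (2), since countably many classes lift to a common stage. It is injective by (1), since countably many classes that die do so at a common stage. ∎

*Proof of Theorem D(2).* Let $\mathcal X$ be the ∞-category of triples $(F,V,u)$, where $F\in\mathcal Y$, $V\in\mathrm{Sp}$, and $u:V\to\Lambda F$. This is the presentable recollement with gluing functor $\Lambda$ [AMR, §6.1]. Colimits are computed componentwise, and $\mathcal Y$ is a closed subcategory via $F\mapsto(F,0,0)$.

Extend the stratification of $\mathcal Y$ by $\mathcal Z_\infty=\mathcal X$. Then $\Phi_q(F,V,u)=F(q)$ for $q\in Q$, and $\Phi_\infty(F,V,u)=V$.

Put $\Psi(F,V,u)=\operatorname{fib}(u)$, which is corepresented by $(0,\mathbb S,0)$. The functors $\Psi$ and $\Phi_q$, for $q\in Q$, are corepresentable and jointly conservative, and they preserve $\omega_1$-filtered colimits. So $\mathcal X$ is $\omega_1$-compactly generated.

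To check additivity, consider a point-finite family. After discarding finitely many members, it has the form $(F_i,0,0)$. Each $\Phi_q$ with $q\in Q$ inverts the morphism from its sum to its product. So does $\Psi$, by Lemma 5.2.2 and the equivalence $\bigoplus F_i\simeq\prod F_i$ in $\mathcal Y$. Thus $\mathcal X$ is additive.

Finally, let $N_\alpha\in\mathcal Y$ be the constant functor $\mathbb S$ on $D_\alpha$, extended by zero. The $D_\alpha$ decrease and have empty intersection, so $(N_\alpha,0,0)_{\alpha<\omega_1}$ is a null net. Each $N_\alpha$ agrees with the constant functor $\mathbb S$ on $D_\beta$ for $\beta\ge\alpha$. Hence the net $(\Lambda N_\alpha)$ is constant at $\mathbb S$, and
$$\Psi\big(\lim\nolimits_\alpha(N_\alpha,0,0)\big)\simeq\Sigma^{-1}\mathbb S\not\simeq0.$$
By Theorem A(3), $\mathcal X$ is not convergent. ∎
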